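\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Mil}{\mathrm{M}}
\newcommand{\Sim}{\mathrm{S}}
\newcommand{\Bif}{\mathrm{B}}
\newcommand{\Tor}{\mathrm{T}}
\newcommand{\Int}{\mathrm{Int}\,}

\title[Typical values via Reidemeister torsion]
{Typical values of polynomial and rational functions via Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Upper bounds for the bifurcation set of a complex polynomial, such as
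that of N\'emethi and Zaharia, come from regularity conditions at
infinity. We show that in general no choice of coordinates, stratified
compactification or semialgebraic control function makes them sharp.
We give explicit polynomials of six variables which are $C^\infty$
fibrations over $\CC^*$, although their fibers over $\CC^*$ are not all
semialgebraically homeomorphic. For rational functions the same can
happen with an empty bifurcation set.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $f\colon U\to\CC$ be a non-constant regular function on a smooth
connected affine variety. The main cases are polynomials on $U=\CC^n$
and rational functions on the complement of their poles. We write
$X_t=f^{-1}(t)$. A value $c\in\CC$ is called typical if $f$ is a
$C^\infty$ trivial fibration over some neighborhood of $c$. The other
values form the bifurcation set $\Bif_f$, which is finite \cite{Ve} and
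contains the set $f(\Sing f)$ of critical values.

As $f$ is not proper in general, one proves that a regular value is
typical by checking a regularity condition at infinity. For
polynomials, N\'emethi and Zaharia \cite{NZ} used the transversality of
the fibers to large spheres. They obtained an inclusion
\begin{align}\label{NZinc}
\Bif_f\subset f(\Sing f)\cup\Sim_f
\end{align}
and estimated $\Sim_f$ by the Newton polytope. Nguyen, Saito and
Takeuchi \cite{NST} extended both steps to rational functions.
Broughton's tameness \cite{Br} and Malgrange's condition are stronger
conditions of the same kind (see \cite{Ti}). The inclusion
\eqref{NZinc} is an equality for polynomials of two variables, and for
polynomials with isolated singularities at infinity (see \cite{HL},
\cite{Pa} and \cite{ST}). P\u{a}unescu and Zaharia \cite{PZ} found
typical values at which Malgrange's condition fails. But their
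polynomials become linear after an automorphism of $\CC^3$, so this
failure is caused only by the coordinates. It is then natural to ask
whether every typical value is regular at infinity, once infinity is
measured in a suitable way. In this paper we show that the answer is
negative.

To make the question precise, we allow all semialgebraic substitutes for
the distance (cf.\ the $\rho$-regularity in \cite{Ti}). By a control
function we mean a proper semialgebraic $C^2$ function
$\rho\colon U\to[0,\infty)$. We set
\begin{align*}
\Mil_{f,\rho}&:=\{x\in U \mid d\rho(x) \mbox{ vanishes on } \ker df(x)\},\\
\Sim_{f,\rho}&:=\{c\in\CC \mid \mbox{there are } x_k\in\Mil_{f,\rho}
\mbox{ with } \rho(x_k)\to\infty,\ f(x_k)\to c\}.
\end{align*}
Then $\Bif_f\subset f(\Sing f)\cup\Sim_{f,\rho}$ for every $\rho$. For a
polynomial and $\rho(x)=\|x\|^2$ this is \eqref{NZinc}. Other choices of
$\rho$ correspond to moving the center of the spheres as in \cite{DT},
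to polynomial changes of coordinates, and to closed embeddings
$U\subset\CC^m$ as in \cite{NS}.

Let $p(w)\in\CC[w]$ be a non-constant polynomial with $p(0)=0$. In the
six variables $v,w,y,z,\alpha,\beta$ we set
\begin{align}\label{HAB}
H=z\,\frac{p(w)}{w}+\alpha^2+\beta^3,\quad
B=1+z^2v,\quad A=B+(1-B^2)H+z^2B^2y .
\end{align}
Since $A\equiv B\equiv 1$ modulo $z^2$, the formula
\begin{align}\label{poly}
f=w^2\,\frac{A^2-B^5}{z^2}
\end{align}
defines a polynomial. Let $\nu(t)$ be the number of distinct roots of
$p(w)^2=t$. The following is our main result.

\begin{thm}\label{MTM}
The polynomial $f\colon\CC^6\to\CC$ in \eqref{poly} has the following
properties.
\begin{enumerate}
\item $\Bif_f=f(\Sing f)=\{0\}$. In particular, all the fibers $X_t$
$(t\neq0)$ are diffeomorphic.
\item If $t,t'\neq0$ and $\nu(t)\neq\nu(t')$, there is no semialgebraic
homeomorphism between $X_t$ and $X_{t'}$.
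\item Every non-zero critical value of $p^2$ belongs to $\Sim_{f,\rho}$
for every control function $\rho$.
\end{enumerate}
The same holds if $f$ is regarded as a polynomial on $\CC^n$, for any
$n\geq6$.
\end{thm}

So the smooth bifurcation set of a complex polynomial can be smaller
than the semialgebraic one, which arises from Hardt's triviality theorem.

\begin{cor}\label{MCR}
For any finite set $\Gamma\subset\CC^*$ and any $n\geq6$, there is a
polynomial $f$ on $\CC^n$ with $\Bif_f=\{0\}$ such that every
$c\in\Gamma$ satisfies the following.
\begin{enumerate}
\item For every polynomial automorphism $\Phi$ of $\CC^n$ we have
$c\in\Sim_{f\circ\Phi}$, and $f\circ\Phi$ does not satisfy Malgrange's
condition at $c$.
\item There is no proper algebraic extension $\overline{f}$ of $f$, with
an algebraic Whitney stratification for which $\CC^n$ is a union of
strata, such that $\overline{f}$ is a stratified submersion over $c$.
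\end{enumerate}
\end{cor}

For rational functions we obtain a global statement.

\begin{thm}\label{RAT}
For any finite set $\Gamma\subset\CC$ there is a rational function $f$
of six variables which is a $C^\infty$ trivial fibration over the whole
of $\CC$, and such that for every $c\in\Gamma$ the fiber $X_c$ is not
semialgebraically homeomorphic to the general fiber. Moreover
$\Gamma\subset\Sim_{f,\rho}$ for every control function $\rho$.
\end{thm}

The cohomology of the fibers (see \cite{MM} and \cite{Ta} for recent
results) cannot detect these values. We use Reidemeister torsion
instead. The idea that torsion distinguishes the compact cores of
diffeomorphic open manifolds is due to Milnor \cite{Mi1} and Stallings
\cite{St}. It was applied to real singularities by King \cite{Ki} and to
Nash manifolds by Shiota \cite{Sh}. In the real case one can approximate
a given smooth situation by an algebraic one. No such method exists over
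$\CC$, and our task is to realize a non-simple homotopy equivalence by
the fibers of one complex polynomial. We start from a surface of the
type of tom Dieck and Petrie \cite{tDP} with fundamental group $\ZZ/5$.
Over a loop $g$ of order five we let the curve $\alpha^2+\beta^3=z$ turn
once. Its monodromy has the characteristic polynomial $1-g+g^2$, which
is a non-trivial unit of $\ZZ[\ZZ/5]$. The terms $B+z^2B^2y$ in
\eqref{HAB} push the critical points off to infinity, as in the
Koras--Russell cubic \cite{KR}.

\section{Preliminary notions and results}\label{prelim}

All semialgebraic sets below are locally closed. We refer to
\cite[Chapter 9]{BCR} for the triangulation theorem and Hardt's theorem.

\begin{defi}\label{core}
Let $X$ be a semialgebraic set and $\rho\colon X\to[0,\infty)$ a proper
continuous semialgebraic function. By Hardt's theorem, $\rho$ is
semialgebraically trivial over $[R,\infty)$ for $R\gg0$. For any such
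$\rho$ and $R$, we call the compact pair $(\{\rho\leq R\},\{\rho=R\})$ a
core of $X$.
\end{defi}

A semialgebraic homeomorphism carries cores to cores. Regularity at
infinity also preserves them.

\begin{lem}\label{reg}
If $c\notin f(\Sing f)\cup\Sim_{f,\rho}$ for some control function
$\rho$, then for all $t$ near $c$ the fibers $X_c$ and $X_t$ have
homeomorphic cores.
\end{lem}

\begin{proof}
There are a disc $D$ around $c$ without critical values and $R_0>0$ such
that $\Mil_{f,\rho}$ does not meet $f^{-1}(D)\cap\{\rho>R_0\}$. By
Ehresmann's theorem, the compact manifolds with boundary
$X_t\cap\{\rho\leq R\}$ form a locally trivial family over the connected
set of all $(t,R)\in D\times(R_0,\infty)$. For each $t$ they are cores
when $R$ is large.
\end{proof}

Next we recall Reidemeister torsion, in a form with compact supports. A
cell decomposition of a semialgebraic set $X$ is a finite filtration by
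closed semialgebraic subsets $X^j$ such that every connected component
$\sigma$ of $X^j\setminus X^{j-1}$ is semialgebraically homeomorphic to
$\RR^j$. Let $L$ be a unitary local system of rank one on $X$. Then
$H^*_c(X;L)$ is computed by the cellular complex with terms
\[
C^j=\bigoplus_{\dim\sigma=j}H^j_c(\sigma;L).
\]
An orientation and a flat section of norm one on each cell give a basis
of this complex.

\begin{defi}
We say that $L$ is acyclic if $H^*_c(X;L)=0$. In this case
$\tau(X,L)\in\RR_{>0}$ denotes the absolute value of the torsion
\cite[\S3]{Mi2} of the based complex $C^*$. Our convention is that an
isomorphism $d\colon C^1\to C^2$ has $\tau=|\det d|$.
\end{defi}

\begin{lem}\label{rules}
The number $\tau(X,L)$ does not depend on the cell decomposition, and
has the following properties.
\begin{enumerate}
\item Let $Z\subset X$ be closed and semialgebraic. If $L$ is acyclic on
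two of $X$, $Z$ and $X\setminus Z$, then it is acyclic on the third, and
$\tau(X,L)=\tau(Z,L)\,\tau(X\setminus Z,L)$.
\item If $L$ is acyclic on $X$, then for any $(W,L')$ we have
$\tau(X\times W,L\boxtimes L')=\tau(X,L)^{\chi_c(W)}$.
\item Let $W$ be a connected complex variety, and let $L$ on
$\CC^*\times W$ have the holonomy $\zeta\neq1$ along $\CC^*$. Then $L$
is acyclic and $\tau(\CC^*\times W,L)=|1-\zeta|^{\chi(W)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By the triangulation theorem, any two decompositions have a common
refinement. The complex of a refinement is filtered by the old sets
$X^j$. Its graded pieces are the sums of the complexes of the subdivided
old cells. Each of these is defined over $\ZZ$ and has the cohomology
$\ZZ$ in a single degree, so that its torsion is $\pm1$. The independence
thus follows from the algebraic subdivision theorem
\cite[Theorem 5.2]{Mi2}.

For (1), take a decomposition in which $Z$ is a union of cells, and use
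the multiplicativity of torsion in short exact sequences
\cite[Theorem 3.1]{Mi2}. By (1), the assertion (2) reduces to the case
$W=\RR^j$, where the complex is shifted by $j$. Finally, the
decomposition of $\CC^*$ into a ray and its complement gives
$\tau(\CC^*,L)=|1-\zeta|$. In (3) the system $L$ is an external product
and $\chi_c(W)=\chi(W)$, so we can apply (2).
\end{proof}

\begin{defi}
For a connected semialgebraic set $X$, we denote by
$\Tor(X)\in[0,\infty]$ the supremum of $\tau(X,L)$ over all acyclic $L$
whose holonomy is non-trivial on the torsion subgroup of $H_1(X;\ZZ)$.
\end{defi}

\begin{lem}\label{inv}
If $X$ and $X'$ have homeomorphic cores, then $\Tor(X)=\Tor(X')$.
\end{lem}

\begin{proof}
Let $(N,N')$ be a core of $X$. The inclusion $N\subset X$ is a homotopy
equivalence. The complement of $N\setminus N'$ in $X$ is
$N'\times[R,\infty)$, whose complex is the cone of an identity map. It is
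acyclic and has torsion $1$ for every $L$. So the acyclicity and the
torsion of $L$ on $X$ are those of the compact polyhedral pair $(N,N')$.
They are topological invariants, because homeomorphisms of compact
polyhedra are simple homotopy equivalences by Chapman's theorem
\cite{Ch}.
\end{proof}

Our constructions are based on the polynomial
\begin{align}\label{P}
P(u,v,z)=\frac{A^2-B^5}{z^2},\qquad A=1+z^2u,\quad B=1+z^2v .
\end{align}
Let $\CC^*$ act on $\CC^3$ by
$\kappa\cdot(u,v,z)=(\kappa^2u,\kappa^2v,\kappa^{-1}z)$. This action
fixes $A$ and $B$, and multiplies $P$ by $\kappa^2$. Hence $P$ is a
locally trivial fibration over $\CC^*$, with the smooth fiber
$Y:=P^{-1}(1)$. The curve $Y\cap\{B=0\}$ consists of two copies of
$\CC^*$ with the coordinate $z$, given by $A=\pm z$. Let $\ell_\pm$ be
the loops $|z|=1$ on them.

\begin{lem}\label{Y}
The surface $Y$ is connected, $\chi(Y)=1$ and $\pi_1(Y)\simeq\ZZ/5$. The
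loops $\ell_+$ and $\ell_-$ are mutually inverse generators of
$\pi_1(Y)$.
\end{lem}

\begin{proof}
Let $\Sigma=\{A^2-B^5=z^2\}\setminus\{0\}\subset\CC^3$. The map
$(A,B,z)\colon Y\to\Sigma$ is an isomorphism over $\{z\neq0\}$, and
contracts the line $Y\cap\{z=0\}=\{2u-5v=1\}$ to the point $(1,1,0)$.
The common open set $\{z\neq0\}$ is connected and has a $\CC^*$-action
without fixed points. So $Y$ is connected and $\chi(Y)=1$.

The function $z$ is a reduced equation both of this line in $Y$ and of
the irreducible curve $\Sigma\cap\{z=0\}$. Hence a meridian of the line
is mapped to a meridian of the curve. The groups $\pi_1(Y)$ and
$\pi_1(\Sigma)$ are the quotients of $\pi_1(\{z\neq0\})$ by these
meridians, and therefore $\pi_1(Y)\simeq\pi_1(\Sigma)$. Setting
$A-z=a^5$, $A+z=b^5$ and $B=ab$, we identify $\Sigma$ with the quotient
of $\CC^2\setminus\{0\}$ by the free action
$(a,b)\mapsto(\zeta a,\zeta^{-1}b)$ of the fifth roots of unity. The loop
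$\ell_+$ lifts to a path in $\{a=0\}$ which multiplies $b$ by
$e^{2\pi i/5}$. The loop $\ell_-$ lifts to a path in $\{b=0\}$ which
multiplies $a$ by $e^{2\pi i/5}$. This gives the last assertion.
\end{proof}

\section{Main theorems}\label{main}

First we need a criterion for typical values which does not use a
control function. Its proof is an engulfing argument in the spirit of
Stallings \cite{St}. See Meigniez \cite{Me} for general results of this
kind on submersions.

\begin{thm}\label{triv}
Let $c$ be a regular value of $f\colon U\to\CC$, with $X_c$ connected of
complex dimension $d\geq3$. Assume that there are a disc $D$ around $c$
and a continuous map $r\colon f^{-1}(D)\to M$ to some space $M$, whose
restriction to every fiber $X_t$ $(t\in D)$ is a homotopy equivalence.
Then $c\notin\Bif_f$.
\end{thm}

\begin{proof}
We may assume that $c=0$ and that $U$ is closed in some $\CC^m$. Set
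$X=X_0$ and let $N_0$ be its intersection with a large closed ball. We
write
\[
X=N_0\cup(\partial N_0\times[0,\infty)),\qquad
N_a=N_0\cup(\partial N_0\times[0,a]).
\]
For $0<a<2$, let $\xi_a$ be a smooth vector field on $X$ which vanishes
on $N_a$, is a positive multiple of the unit field of the collar outside
$N_a$, and is equal to that field outside $N_2$.

Since $f$ is a submersion along $X$, there are an open neighborhood
$\mathcal{N}$ of $X\times\{0\}$ in $X\times\CC$ and a smooth open
embedding $e\colon\mathcal{N}\to U$ with $f(e(x,t))=t$ and $e(x,0)=x$.
We shrink $D$ so that $N_4\times D\subset\mathcal{N}$ and
$D^*=D\setminus\{0\}$ does not meet $\Bif_f$. We write $e_t=e(\cdot,t)$.

\medskip
\noindent(\textbf{Step 1}) \textit{For $t\in D^*$ there is a
diffeomorphism $X\to X_t$ which agrees with $e_t$ on $N_2$.}

The maps $r\circ e_t$ and $r\circ e_0$ are homotopic on $N_3$. Hence
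$e_t\colon N_3\to X_t$ is a homotopy equivalence. Put $V=e_t(N_3)$, let
$V'$ be the intersection of $X_t$ with a very large ball, and set
$W=V'\setminus\Int V$.

By Andreotti and Frankel \cite{AF}, the manifolds $V\simeq N_0$ and $V'$
have handle decompositions with indices at most $d$. Turning them upside
down, we obtain $V$ and $V'$ from their boundaries by attaching handles
of index at least $d\geq3$. So the boundaries are connected, and
$\pi_1(\partial V)\simeq\pi_1(V)$ and
$\pi_1(\partial V')\simeq\pi_1(V')$. By van Kampen's theorem we get
$\pi_1(W)\simeq\pi_1(V')$. It follows that the inclusions of
$\partial V$ and $\partial V'$ in $W$ induce isomorphisms on $\pi_1$.

With coefficients in the group ring, excision gives
$H_*(W,\partial V)=H_*(V',V)=0$, and then duality gives
$H_*(W,\partial V')=0$. Thus $W$ is an $h$-cobordism of dimension
$2d\geq6$. For such a cobordism, whatever its torsion,
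$W\setminus\partial V'$ is diffeomorphic to $\partial V\times[0,\infty)$
relative to $\partial V$ (see \cite{St}). As $X_t\setminus\Int V'$ is a
collar, the same holds for $X_t\setminus\Int V$. This proves the
assertion.

\medskip
\noindent(\textbf{Step 2}) \textit{There is a trivialization
$e'\colon X\times D^*\to f^{-1}(D^*)$ which agrees with $e$ on
$N_2\times D^*$.}

As $f$ is a smooth fiber bundle over $D^*$, the radial and angular
vector fields on $D^*$ have lifts whose flows exist as long as those on
the base. We modify them inside $e(N_3\times D^*)$, so that on
$e(N_2\times D^*)$ they are the lifts given by $e$. The flows still
exist, since $e(N_3\times D^*)$ is proper over $D^*$. By Step 1, the
monodromy is then a diffeomorphism $\phi$ of $X$ which is the identity
on $N_2$.

Let $k_s$ be the flow of $\xi_1$. For $s\geq0$, the diffeomorphism
$k_s\circ\phi\circ k_{-s}$ is the identity on $k_s(N_2)\supset N_2$, and
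these sets exhaust $X$ as $s\to\infty$. After reparametrizing
$[0,\infty]$, we obtain a smooth isotopy from $\phi$ to the identity
which fixes $N_2$. This yields $e'$.

\medskip
\noindent(\textbf{Step 3}) \textit{Let $E=f^{-1}(D)$ and $0<a<b<2$. For
any compact set $C\subset E$ there is a diffeomorphism $h$ of $E$ over
$D$ which is the identity on $e(N_a\times D)$ and maps $C$ into
$\Omega:=e(\Int N_b\times D)$.}

Choose $a'\gg0$ and then a small closed disc $\Delta\subset D$ around
$0$ such that
\[
N_{a'}\times\Delta\subset\mathcal{N},\qquad
C\cap f^{-1}(\Delta)\subset e(N_{a'}\times\Delta).
\]
Multiply $-\xi_a$ by a non-negative function with compact support in
$\mathcal{N}\cap(X\times D)$ which is $1$ on $N_{a'}\times\Delta$, and
transport it to $E$ by $e$. Its flow for a long time is a diffeomorphism
$h_1$ which maps $C\cap f^{-1}(\Delta)$ into $\Omega$.

Next multiply $-\xi_a$ by a non-negative function of $t$ which is $0$
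near $t=0$ and $1$ outside $\Int\Delta$, and transport it by $e'$. Its
flow for a long time is a diffeomorphism $h_2$ of $E$ which maps the
compact set $h_1(C)\setminus f^{-1}(\Int\Delta)$ into $\Omega$. Since
$e'=e$ on $N_2\times D^*$, we also have $h_2(\Omega)\subset\Omega$. So we
can take $h=h_2\circ h_1$.

\medskip
\noindent(\textbf{Step 4}) Take numbers $0<a_1<a_2<\cdots$ tending to
$2$ and an exhaustion $C_1\subset C_2\subset\cdots$ of $E$ by compact
sets. Set $G_1=\mathrm{id}$ and $G_{j+1}=G_j\circ h^{-1}$, where $h$ is
given by Step 3 for $a_j<a_{j+1}$ and the compact set $G_j^{-1}(C_j)$.
Then
\[
G_{j+1}=G_j \mbox{ on } e(N_{a_j}\times D),\qquad
C_j\subset G_{j+1}(e(N_{a_{j+1}}\times D)).
\]
So the maps $G_j\circ e$ are locally eventually constant on
$\Int N_2\times D$. Their limit is a bijective local diffeomorphism
$\Int N_2\times D\to E$ over $D$, that is, a trivialization of $f$.
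\end{proof}

The next theorem produces algebraic homotopy equivalences which change
the torsion. The varieties to which we apply it are affine
modifications, and the argument for $\pi_1$ is the usual one for them
(see \cite{KZ}).

\begin{thm}\label{modif}
Let $r\colon X\to M$ be a morphism of smooth varieties, where $M$ is
connected and $X$ has pure dimension $\dim M+2$. Let $K\subset M$ be a
smooth hypersurface with connected components
$K_i\simeq\CC^*\times C_i$, where the $C_i$ are curves, and let
$\lambda_i\not\equiv0$ be a regular function on $C_i$. Assume the
following.
\begin{enumerate}
\item[(a)] $r^{-1}(M\setminus K)\simeq(M\setminus K)\times\CC^2$ over
$M\setminus K$.
\item[(b)] Over $K_i$ we have
\[
r^{-1}(K_i)\simeq\{(z,c,\alpha,\beta,y)\in\CC^*\times C_i\times\CC^3
\mid \alpha^2+\beta^3=z\lambda_i(c)\},
\]
and $r\colon X\to M$ is a submersion at the points of this set with
$(\alpha,\beta)\neq(0,0)$.
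\item[(c)] The loop $\ell_i$ around the factor $\CC^*$ of $K_i$
satisfies $\ell_i^5=1$ in $\pi_1(M)$.
\end{enumerate}
Then $r$ is a homotopy equivalence. A unitary rank one local system $L$
on $M$ is acyclic if and only if $r^*L$ is. If it is acyclic and its
holonomy $\zeta_i$ along each $\ell_i$ is not $1$, then
\begin{align}\label{formula}
\tau(X,r^*L)=\tau(M,L)\prod_i|1+\zeta_i|^{2\chi(C_i^\circ)},
\qquad C_i^\circ=\{\lambda_i\neq0\}.
\end{align}
\end{thm}

\begin{proof}
By (b), the set $E_i=r^{-1}(K_i)$ is an irreducible hypersurface of $X$,
and $r$ maps a meridian of $E_i$ to a meridian of $K_i$. By (a), $X$ is
connected and $r$ induces an isomorphism
$\pi_1(X\setminus\bigcup E_i)\simeq\pi_1(M\setminus K)$. Dividing by the
meridians we get $\pi_1(X)\simeq\pi_1(M)$.

Now consider the Gysin morphism $Rr_!\ZZ_X[4]\to\ZZ_M$. Set
$K_i^\circ=\CC^*\times C_i^\circ$. Outside the sets $K_i^\circ$, the
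fibers of $r$ are homeomorphic to $\CC^2$, because the cuspidal cubic is
homeomorphic to $\CC$. Over $K_i^\circ$ they are the products of $\CC$
and the Milnor fiber of $\alpha^2+\beta^3$. All the fibers are
irreducible, and $r$ is a submersion at their general points. Hence the
Gysin morphism induces an isomorphism $R^4r_!\ZZ_X\simeq\ZZ_M$. The only
other non-zero direct image is $R^3r_!\ZZ_X$. It is the extension by
zero of a local system $\mathcal{H}$ on $\bigcup K_i^\circ$ with the
stalk $\ZZ^2$. The monodromy $h$ of $\mathcal{H}$ along the factor
$\CC^*$ is that of the cusp, whose trace and determinant are both $1$.

Let $\mathcal{L}$ be any local system of abelian groups on $M$, and $g$
its monodromy along $\ell_i$. The compactly supported cohomology of
$\mathcal{L}\otimes\mathcal{H}$ on $\CC^*\times\{c\}$ consists of the
kernel and the cokernel of $1-g\otimes h$. This is a $2\times2$ matrix
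over the commutative ring $\ZZ[g]$, with the determinant $1-g+g^2$. By
(c) we have $g^5=1$, and hence
\[
1-g+g^2=-g(1-g-g^4),\qquad (1-g-g^4)(1-g^2-g^3)=1 .
\]
So $1-g\otimes h$ is invertible. Projecting to $C_i^\circ$, we obtain
$H^*_c(K_i^\circ;\mathcal{L}\otimes\mathcal{H})=0$. Therefore the Gysin
maps
\[
H^{j+4}_c(X;r^*\mathcal{L})\longrightarrow H^j_c(M;\mathcal{L})
\]
are isomorphisms. This proves the assertion on acyclicity. By Poincar\'e
duality, it also shows that
$r_*\colon H_*(X;r^*\mathcal{L})\to H_*(M;\mathcal{L})$ is an
isomorphism. Taking $\mathcal{L}=\ZZ[\pi_1(M)]$ and applying Whitehead's
theorem, we see that $r$ is a homotopy equivalence.

It remains to prove \eqref{formula}. We use Lemma \ref{rules} and omit
the local systems from the notation. The system $L$ is acyclic on each
$K_i$, hence on $M\setminus K$. By (a) we have
$\tau(r^{-1}(M\setminus K))=\tau(M\setminus K)$. Similarly, for a zero
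$c$ of $\lambda_i$, the set $\CC^*\times\{c\}$ and its inverse image
have the same torsion. On the remaining part we have
$\tau(K_i^\circ)=|1-\zeta_i|^{\chi(C_i^\circ)}$ and, eliminating $z$,
\[
r^{-1}(K_i^\circ)\simeq\{\alpha^2+\beta^3\neq0\}\times C_i^\circ\times\CC .
\]
We divide the first factor into three pieces. The pieces $\{\beta=0\}$
and $\{\alpha=0\}$ are copies of $\CC^*$ with the holonomies $\zeta_i^2$
and $\zeta_i^3$. On the rest we put $\alpha=\theta\sigma^3$ and
$\beta=\theta\sigma^2$, so that
$\alpha^2+\beta^3=\sigma^6\theta^2(1+\theta)$. This piece is
$\CC^*\times(\CC\setminus\{0,-1\})$, with the holonomy
$\zeta_i^6=\zeta_i$ along $\CC^*$. Since
$\zeta_i^3=\overline{\zeta_i^2}$, we find
\[
\frac{\tau(r^{-1}(K_i^\circ))}{\tau(K_i^\circ)}
=\left(\frac{|1-\zeta_i^2|\,|1-\zeta_i^3|}{|1-\zeta_i|^2}\right)^{\chi(C_i^\circ)}
=|1+\zeta_i|^{2\chi(C_i^\circ)} .
\]
Multiplying the contributions of all the pieces, we get \eqref{formula}.
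\end{proof}

Let $\varphi=(1+\sqrt5)/2$ be the golden ratio.

\begin{cor}\label{golden}
In Theorem \ref{modif}, suppose that $M=Y\times\CC^*$, that every $C_i$
is $\CC^*$, and that every $\ell_i$ is homotopic to $\ell_+$ or
$\ell_-$. Let $\nu$ be the total number of distinct zeros of the
functions $\lambda_i$. Then $\Tor(X)=2\varphi^{2\nu}$.
\end{cor}

\begin{proof}
By Lemma \ref{Y} we have $H_1(X)\simeq H_1(M)\simeq\ZZ/5\oplus\ZZ$. A
system $L$ which is non-trivial on $\ZZ/5$ is given by its holonomy
$\zeta$ along $\ell_+$, a primitive fifth root of unity, and its
holonomy $\eta$ along the factor $\CC^*$ of $M$. Since $\chi(Y)=1$, we
have $H^*_c(Y;L)\neq0$. So $L$ is acyclic if and only if $\eta\neq1$,
and then $\tau(M,L)=|1-\eta|$. As $\zeta_i=\zeta^{\pm1}$, the formula
\eqref{formula} reads
\[
\tau(X,r^*L)=|1-\eta|\cdot|1+\zeta|^{-2\nu}.
\]
The number $|1+\zeta|$ takes the two values $\varphi^{\pm1}$, and the
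maximum of $|1-\eta|$ is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTM}]
Define $r\colon\CC^6\to\CC^4$ by $r(v,w,y,z,\alpha,\beta)=(u,v,z,w)$,
where
\begin{align}\label{u}
u=v+B^2y-v(1+B)H .
\end{align}
Since $z^2v=B-1$, the function $1+z^2u$ is equal to the polynomial $A$
in \eqref{HAB}. Hence $f=(w^2P)\circ r$, and $X_t=r^{-1}(M_t)$ for
$M_t=\{w^2P=t\}$. For $t\neq0$ we have an isomorphism
\begin{align}\label{Mt}
M_t\longrightarrow Y\times\CC^*,\qquad
(u,v,z,w)\longmapsto\Bigl(\frac{w}{\sqrt t}\cdot(u,v,z),\ w\Bigr),
\end{align}
which depends continuously on $t$ in any disc in $\CC^*$.

Let us check that every $t\neq0$ is a regular value of $f$. It is a
regular value of $w^2P$, and $r$ is a submersion where $B\neq0$, because
$\partial u/\partial y=B^2$. At a point with $B=0$ we have $z\neq0$, so
we can use $B$ as a local coordinate in place of $v$. At this point
$\partial A/\partial B=1$ and
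\[
\frac{\partial f}{\partial B}=\frac{2w^2A}{z^2},
\]
which is not zero when $f=w^2A^2/z^2$ is not zero. On the other hand,
$0$ is a critical value since $w^2$ divides $f$.

Now we apply Theorem \ref{modif} to $r\colon X_t\to M_t$ and
$K=M_t\cap\{B=0\}$. The hypersurface $K$ has two components
$K_\pm=\{B=0,\ A=\pm\sqrt t\,z/w\}$. Each of them is $\CC^*\times\CC^*$
with the coordinates $(z,w)$. Under \eqref{Mt}, their loops in the
variable $z$ become homotopic to $\ell_\pm$, so that (c) holds. Over
$M_t\setminus K$ we can solve \eqref{u} for $y$, which gives (a). Over
$K_\pm$ the variable $y$ is free and \eqref{u} becomes $A=H$, that is,
\[
\alpha^2+\beta^3=z\lambda_\pm(w),\qquad
\lambda_\pm(w)=\frac{\pm\sqrt t-p(w)}{w}.
\]
There we have $v\neq0$, $\partial u/\partial\alpha=-2v\alpha$ and
$\partial u/\partial\beta=-3v\beta^2$. Hence (b) holds too.

Thus $r\colon X_t\to M_t$ is a homotopy equivalence for every $t\neq0$.
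Composing $r$ with \eqref{Mt}, we can apply Theorem \ref{triv} with
$d=5$ at any $c\neq0$. This proves (1).

Since $p(0)=0$, all the roots of $p(w)^2=t$ lie in $\CC^*$. So
$\lambda_+$ and $\lambda_-$ have together $\nu(t)$ distinct zeros, and
Corollary \ref{golden} gives
\begin{align}\label{value}
\Tor(X_t)=2\varphi^{2\nu(t)}\qquad(t\neq0).
\end{align}
By Lemma \ref{inv}, two fibers with different $\nu(t)$ do not have
homeomorphic cores. This proves (2). If $c\neq0$ is a critical value of
$p^2$, then $\nu(c)<\nu(t)$ for all $t\neq c$ near $c$. So (3) follows
from Lemma \ref{reg}.

Finally, on $\CC^n$ the fibers are replaced by $X_t\times\CC^{n-6}$.
This changes neither $\Bif_f$ nor, by Lemma \ref{rules}, the formula
\eqref{value}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MCR}]
Let $\Gamma=\{c_1,\ldots,c_k\}$. By interpolation, choose a non-constant
$p$ with $p(0)=0$, $p(j)^2=c_j$ and $p'(j)=0$ for $1\leq j\leq k$. Let
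$f$ be the polynomial \eqref{poly}. We have
$\Sim_{f\circ\Phi}=\Sim_{f,\rho}$ for $\rho=\|\Phi^{-1}\|^2$, so that
$c\in\Sim_{f\circ\Phi}$ by Theorem \ref{MTM} (3). Malgrange's condition
at $c$ would imply the contrary (see \cite{Ti}). This proves (1).

If $\overline f$ were a stratified submersion over $c$, then by the
semialgebraic version of Thom's first isotopy lemma \cite{CS} the
function $f$ would be semialgebraically trivial near $c$. This
contradicts Theorem \ref{MTM} (2).
\end{proof}

\section{The case of rational functions and examples}\label{rational}

In this section $P$, $A$ and $B$ are the polynomials of $u,v,z$ in
\eqref{P}. We also use the polynomial $s=(1-B^2)A/z$. For a non-constant
polynomial $p$ of one variable, we define a rational function of
$u,v,y,z,\alpha,\beta$ by
\begin{align}\label{ratf}
f=\frac{B+B^2y+z(\alpha^2+\beta^3)+s^2p(s)}{P}.
\end{align}
A common factor of the numerator and the denominator would divide both
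$B^2$ and $P$. So they are coprime, and the domain of $f$ is
$U=\CC^6\setminus P^{-1}(0)$. Let $\nu^*(t)$ be the number of distinct
non-zero roots of $p-t$.

\begin{thm}\label{main-3}
The function $f\colon U\to\CC$ in \eqref{ratf} is a $C^\infty$ trivial
fibration. If $\nu^*(t)\neq\nu^*(t')$, then $X_t$ and $X_{t'}$ do not
have homeomorphic cores.
\end{thm}

\begin{proof}
Where $B\neq0$ we have $\partial f/\partial y\neq0$. Where $B=0$ we can
use $(A,B)$ as local coordinates in place of $(u,v)$, and then
$\partial f/\partial B=1/P$. So $f$ has no critical points.

Set $M=\CC^3\setminus P^{-1}(0)$ and let $r\colon U\to M$ be the
projection. On the hypersurface $K=M\cap\{B=0\}$ we have $s=A/z$ and
$P=s^2$. Hence $K\simeq\CC^*\times\CC^*$ with the coordinates
$(z^{-1},s)$. Over $M\setminus K$ the equation $f=t$ can be solved for
$y$. Over $K$ it reads
\[
\alpha^2+\beta^3=z^{-1}\lambda(s),\qquad \lambda(s)=s^2(t-p(s)),
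\]
and $r|_{X_t}$ is a submersion where $(\alpha,\beta)\neq(0,0)$. A loop
in $K$ with constant $s$ lies in a fiber of $P$. This fiber is
isomorphic to $Y$, so that the fifth power of the loop is trivial. By
Theorem \ref{modif}, $r\colon X_t\to M$ is a homotopy equivalence for
every $t\in\CC$. By Theorem \ref{triv} we get $\Bif_f=\emptyset$. As
$\CC$ is contractible, the fibration $f$ is trivial.

The space $M$ is a fiber bundle over $\CC^*$ with the fiber $Y$. So
$\pi_1(M)$ is an extension of $\ZZ$ by $\ZZ/5$, and $M$ has only one
connected double covering. It is $M_1=\{w^2P=1\}\simeq Y\times\CC^*$.
Therefore $\widetilde{X}_t=X_t\times_MM_1$ is the only connected double
covering of $X_t$. The inverse image of $K$ in $M_1$ consists of the two
copies $\{w=\pm1/s\}$ of $K$, whose loops in the variable $z^{-1}$ are
homotopic to $\ell_\mp$. Applying Corollary \ref{golden} to
$\widetilde{X}_t\to M_1$, we obtain
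\[
\Tor(\widetilde{X}_t)=2\varphi^{4\nu^*(t)} .
\]
A homeomorphism between cores of $X_t$ and $X_{t'}$ lifts to one between
cores of $\widetilde{X}_t$ and $\widetilde{X}_{t'}$. So the second
assertion follows from Lemma \ref{inv}.
\end{proof}

If we choose $p$ so that all the points of $\Gamma$ are critical values
of $p$, then $\nu^*(c)<\deg p$ for $c\in\Gamma$, while
$\nu^*(t)=\deg p$ for general $t$. Hence Theorem \ref{main-3} and Lemma
\ref{reg} imply Theorem \ref{RAT}.

\begin{ex}
Take $p(w)=w^2-2w$ in Theorem \ref{MTM}, so that
$H=z(w-2)+\alpha^2+\beta^3$. Since $p(w)^2-1=(w-1)^2(w^2-2w-1)$, the
formula \eqref{value} gives
\[
\Tor(X_1)=2\varphi^6,\qquad \Tor(X_t)=2\varphi^8\quad(t\neq0,1).
\]
The fibration $f$ is trivial over a disc containing $1$ and $2$. So some
diffeomorphism of $\CC^6$ carries the hypersurface $X_1$ onto $X_2$.
Nevertheless, their intersections with large closed balls are not
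homeomorphic.
\end{ex}

\begin{ex}
Take $p(s)=s$ in \eqref{ratf}, that is,
\[
f=\frac{B+B^2y+z(\alpha^2+\beta^3)+s^3}{P}.
\]
Then $\nu^*(0)=0$ and $\nu^*(t)=1$ for $t\neq0$. Hence
$0\in\Sim_{f,\rho}$ for every control function $\rho$ on $U$. In
particular, this trivial fibration is not M-tame in the sense of
N\'emethi and Sabbah \cite{NS} for any closed embedding of $U$.
\end{ex}

\begin{rem}
Let $c$ be a typical value such that $X_c$ is connected of dimension at
least three and the Whitehead group of $\pi_1(X_c)$ is zero. Then the
cobordism $W$ in the proof of Theorem \ref{triv} is a product by the
$s$-cobordism theorem. So $X_c$ and the nearby fibers have diffeomorphic
cores. This applies to polynomials of $n\geq4$ variables with
$\Bif_f=\emptyset$, since their fibers are contractible. Thus a
polynomial in which the cores jump as in Theorem \ref{MTM} must have at
least one bifurcation value. We do not know whether such polynomials
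exist in three, four or five variables.
\end{rem}

\end{document}
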